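\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\uin}{\mathbb I}

\begin{document}

\title{Finite-to-one maps via partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{finite-to-one maps, dimension, partitions}
\subjclass[2020]{Primary: 54F45; Secondary: 54C10, 54C35.}

\begin{abstract}
Suppose $f\colon X\to Y$ is a $\sigma$-perfect map of metrizable spaces, $\dim f\leq k$, $\dim Y\leq m$, and $p,q$ are positive integers with $pq>k+m$. We give a short proof that the maps $g$ for which $f\triangle g$ is at most $q$-to-one form a dense $G_\delta$-set in $C(X,\uin^{k+p})$ with the source limitation topology. This contains the theorem of Tuncali and Valov on finite-to-one maps. From dimension theory the proof uses only the classical decomposition, separation and dimension-lowering theorems.
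\end{abstract}

\maketitle

\section{Introduction}

This note goes back to two conjectures of S.~Bogatyi, V.~Fedorchuk and J.~van Mill \cite{bfm}. They concern a map $f\colon X\to Y$ of metric compacta with $\dim Y\leq m$ and with fibers of dimension $\leq k$. The conjectures say that the diagonal product $f\triangle h$ can be made (1) 2-to-one by a map $h$ into $\uin^{m+2k}$, if $k\geq1$, and (2) $(k+1)$-to-one by a map $h$ into $\uin^{m+k+1}$.

H.~M.~Tuncali and V.~Valov settled both in \cite[Theorem 1.1]{tv1}. Our purpose is to give an elementary proof of their theorem, in the following stronger form.

\begin{thm}\label{main}
Suppose $f\colon X\to Y$ is a $\sigma$-perfect map of metrizable spaces with $\dim f\leq k$ and $\dim Y\leq m$. If $p,q$ are positive integers and $pq>k+m$, then
\[
\mathcal H=\{g\in C(X,\uin^{k+p}): f\triangle g\text{ is $q$-to-one}\}
\]
is a dense $G_\delta$-subset of $C(X,\uin^{k+p})$ in the source limitation topology.
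\end{thm}

The theorem of \cite{tv1} is the case $q=\max\{k+m-p+2,1\}$, which is covered because then $pq\geq p+q-1\geq k+m+1$. The two conjectures correspond to $(p,q)=(m+k,2)$ and $(p,q)=(m+1,k+1)$. The compact case of the theorem of \cite{tv1} was also obtained by H.~Kato \cite{ka}. The bound $pq>k+m$ is known too: it is due to W.~Hurewicz \cite{hu} when $X$ is compact and $Y$ is a point, and in general it appears in \cite[Corollary 1.2]{tv2} for bounded maps into $\R^{k+p}$. What we contribute is the proof.

The argument of \cite{tv1} starts with compact spaces. There, B.~Pasynkov's theorem on light maps into $Y\times\uin^k$ \cite{pa} reduces the problem to $k=0$, and an induction on $p$ reduces it to a theorem of M.~Levin and W.~Lewis \cite[Proposition 4.4]{ll}. Compactness is then removed by means of $Z_m$-sets in function spaces and a selection theorem of V.~Gutev and V.~Valov \cite{gv}. The later proof in \cite{tv2}, whose final step is credited there to the referee, needs the same three ingredients. We use none of them, and we need neither polyhedra, nor induction on dimension, nor a separate compact case.

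Instead, we count coordinates. Put $n=k+p$ and $N=q+1$, and take $N$ disjoint closed subsets of $X$. On the $j$th set we push the coordinates of $g$, as far as possible, into the $j$th of $N$ disjoint translates of a fine lattice. This can be done so that, for $N$ points of one fiber of $f$, one from each set, at most $m+Nk$ of the $Nn$ coordinates miss their lattices. If the $N$ points had the same image, at least $(N-1)n$ coordinates would miss, and $(N-1)n>m+Nk$.

Several ideas here are borrowed. Lemma \ref{part} is a fiberwise version of one half of the Eilenberg--Otto theorem on partitions \cite{eo}. Separating points by functions that take distinct constant values on large closed sets is the device of A.~Kolmogorov \cite{ko} and P.~Ostrand \cite{os}. Decompositions of the base are used in \cite{bfm,tv1,tv2}. The category argument with countably many systems of disjoint closed sets, and with control functions that factor through $f$, is of the kind used in \cite{tv2}.

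As usual, $\dim f\leq k$ means that all fibers of $f$ have covering dimension $\leq k$. A map into $Y$ is \emph{perfect} if it has compact fibers and sends closed sets to closed subsets of $Y$. The map $f$ is \emph{$\sigma$-perfect} if $X$ is covered by closed sets $X_1,X_2,\dots$ with every $f|X_s\colon X_s\to Y$ perfect. In particular, the sets $f(X_s)$ are closed. This requirement is explicit in \cite{tv2} and tacit in \cite{tv1}, and the theorem is false without it (Remark \ref{closed}).

We give $\R^n$ the maximum norm and write $\uin=[0,1]$. A set $\mathcal U\subset C(X,\uin^n)$ is open in the \emph{source limitation topology} if with each of its elements $g$ it contains a set
\[
\overline B(g,\alpha)=\{h\in C(X,\uin^n):\|h(x)-g(x)\|\leq\alpha(x)\text{ for all }x\in X\},
\]
where $\alpha\colon X\to(0,\infty)$ is continuous. The Euclidean norm gives the same topology. With this topology $C(X,\uin^n)$ is a Baire space \cite{mu}.

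Section 2 contains the count described above, and Section 3 deduces Theorem \ref{main} from it. Throughout, spaces are metrizable, maps are continuous, and ``$q$-to-one'' means that no fiber has more than $q$ points.

\section{Proof of Theorem 1.1 -- the dimension count}

We use three textbook theorems on metrizable spaces, see \cite[Sections 4.1 and 4.3]{en}.
\begin{itemize}
\item[(D)] \emph{Decomposition.} For $d\geq0$, a space has dimension $\leq d$ if and only if it is a union of $d+1$ subspaces of dimension $\leq0$.
\item[(S)] \emph{Separation.} If $E,F$ are disjoint closed subsets of $A$, and $Z\subset A$ has dimension $\leq0$, then there are disjoint open sets $U\supset E$ and $V\supset F$ with $Z\subset U\cup V$.
\item[(H)] \emph{Hurewicz's formula.} If $h\colon A\to B$ is a closed map with $\dim h\leq k$, then $\dim A\leq\dim B+k$.
\end{itemize}

In this section $\dim Y\leq m$, and $f_j\colon A_j\to Y$, $j=1,\dots,N$, are closed maps with $\dim f_j\leq k$. A \emph{transversal} is a tuple $(x_1,\dots,x_N)$ with $x_j\in A_j$ and $f_1(x_1)=\dots=f_N(x_N)$. The index $i$ runs over $1,\dots,n$.

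\begin{pro}\label{disj}
Let $(N-1)n>m+Nk$. For any maps $u_j\colon A_j\to\R^n$ there are maps $v_j\colon A_j\to\R^n$ with $\|v_j-u_j\|\leq2$ such that no transversal satisfies $v_1(x_1)=\dots=v_N(x_N)$.
\end{pro}

\begin{proof}
The dimension hypotheses enter only through the next lemma.

\begin{lem}\label{part}
For each $(i,j)$, let $E_{ij}$ and $F_{ij}$ be disjoint closed subsets of $A_j$. Then there are maps $\varphi_{ij}\colon A_j\to\uin$, equal to $0$ on $E_{ij}$ and to $1$ on $F_{ij}$, such that for every transversal at most $m+Nk$ of the numbers $\varphi_{ij}(x_j)$ lie in $(0,1)$.
\end{lem}

\begin{proof}
Let $S$ be a set of $m+Nk+1$ indices $(i,j)$. We shall enlarge the pairs $E_{ij},F_{ij}$, keeping each pair closed and disjoint, so that
\begin{equation}\label{star}
\text{every transversal has $x_j\in E_{ij}\cup F_{ij}$ for some $(i,j)\in S$.}
\end{equation}
This is enough. Indeed, \eqref{star} survives further enlargements, so it can be arranged for each of the finitely many sets $S$ in turn. Urysohn functions of the final pairs are then as required.

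Put $S_j=\{i:(i,j)\in S\}$, so that $\sum_j(|S_j|-k)=m+1$. By (D), $Y$ is a union of $m+1$ sets of dimension $\leq0$. Distribute them among the indices $j$ so that $j$ receives at most $\max\{|S_j|-k,0\}$ of them, and let $Y_j$ be the union of those it receives. If $Y_j\neq\varnothing$, then $\dim Y_j\leq|S_j|-k-1$ by (D). Applying (H) to the closed map $f_j^{-1}(Y_j)\to Y_j$, we get
\[
\dim f_j^{-1}(Y_j)\leq|S_j|-1.
\]
So, in all cases, $f_j^{-1}(Y_j)$ is a union of sets $Z_{ij}$, $i\in S_j$, of dimension $\leq0$. By (S), for $(i,j)\in S$ there are disjoint open sets $U_{ij}\supset E_{ij}$ and $V_{ij}\supset F_{ij}$ in $A_j$ whose union contains $Z_{ij}$.

Since $f_j$ is closed, the set
\[
O_j=Y\setminus f_j\Big(A_j\setminus\bigcup_{i\in S_j}(U_{ij}\cup V_{ij})\Big)
\]
is open, and it contains $Y_j$. Shrink the open cover $\{O_j\}$ of $Y$ to a closed cover $\{C_j\}$. The closed set $f_j^{-1}(C_j)$ is covered by the open sets $U_{ij},V_{ij}$, $i\in S_j$. Hence it is a union of closed sets $E'_{ij}\subset U_{ij}$ and $F'_{ij}\subset V_{ij}$, $i\in S_j$. For $(i,j)\in S$, add $E'_{ij}$ to $E_{ij}$ and $F'_{ij}$ to $F_{ij}$. The enlarged pairs are still disjoint, and \eqref{star} holds because every transversal lies over a point of some $C_j$.
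\end{proof}

We return to the proposition. Let $u_{ij}$ be the $i$th coordinate of $u_j$, and apply Lemma \ref{part} to
\[
E_{ij}=u_{ij}^{-1}(2\Z),\qquad F_{ij}=u_{ij}^{-1}(2\Z+1).
\]
Whenever $u_{ij}(x)$ lies in a closed interval of length $1$ with an even endpoint $a$ and an odd endpoint $b$, put
\[
w_{ij}(x)=a+(b-a)\varphi_{ij}(x).
\]
If $u_{ij}(x)$ is an integer, both intervals containing it give $w_{ij}(x)=u_{ij}(x)$. The preimages of the intervals form a locally finite closed cover of $A_j$, so $w_{ij}$ is well defined and continuous. Moreover, $|w_{ij}-u_{ij}|\leq1$, and $w_{ij}(x)$ is an integer unless $\varphi_{ij}(x)\in(0,1)$. Let $v_j$ be the map with coordinates $w_{ij}+j/N$. Then $\|v_j-u_j\|\leq2$.

Suppose that $v_1(x_1)=\dots=v_N(x_N)$ for some transversal. For fixed $i$ and $j\neq j'$ we have
\[
w_{ij}(x_j)-w_{ij'}(x_{j'})=(j'-j)/N\notin\Z,
\]
so at most one of $w_{i1}(x_1),\dots,w_{iN}(x_N)$ is an integer. Therefore at least $(N-1)n>m+Nk$ of the numbers $\varphi_{ij}(x_j)$ lie in $(0,1)$. This contradicts the choice of the maps $\varphi_{ij}$.
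\end{proof}

\section{Proof of Theorem 1.1 -- the category argument}

Let $f$, $k$, $m$, $p$, $q$ be as in Theorem \ref{main}, and put $n=k+p$ and $N=q+1$. Then $pq>k+m$ is the same inequality as $(N-1)n>m+Nk$.

By a \emph{system} we mean a tuple $\Gamma=(A_1,\dots,A_N)$ of pairwise disjoint closed subsets of $X$ such that each $f_j=f|A_j\colon A_j\to Y$ is perfect. Its transversals are defined as in Section 2. Each of them consists of $N$ distinct points of one fiber of $f$. Let $\mathcal H_\Gamma$ be the set of all $g\in C(X,\uin^n)$ that are constant on no transversal of $\Gamma$. Then $\mathcal H\subset\mathcal H_\Gamma$, and the next lemma shows that $\mathcal H$ is the intersection of countably many sets $\mathcal H_\Gamma$. By the Baire property, it will remain only to prove that each $\mathcal H_\Gamma$ is open and dense.

\begin{lem}\label{count}
There are countably many systems such that every $N$-tuple of distinct points of one fiber of $f$ is a transversal of one of them.
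\end{lem}

\begin{proof}
Fix a metric on $X$ and a closed cover $\{X_s\}$ with all $f|X_s\colon X_s\to Y$ perfect. Passing to finite unions, we may assume that $X_1\subset X_2\subset\cdots$.

Fix $s$. Since $f|X_s$ is perfect, every $y\in Y$ has an open neighborhood $O$ such that $X_s\cap f^{-1}(O)$ is covered by finitely many balls of radius $1/s$. Since $Y$ has a $\sigma$-discrete base, these neighborhoods are refined by a closed cover $\bigcup_{r\geq1}\mathcal D_r$ of $Y$ with each $\mathcal D_r$ discrete. For each $D$ in this cover, write $X_s\cap f^{-1}(D)$ as a union of finitely many closed \emph{pieces} of diameter $\leq2/s$. List all $N$-tuples of pairwise disjoint pieces as $(B_1^{D,l},\dots,B_N^{D,l})$, $l=1,2,\dots$, continuing the list with tuples of empty sets. The family $\{f^{-1}(D):D\in\mathcal D_r\}$ is discrete, so the sets
\[
A_j=\bigcup_{D\in\mathcal D_r}B_j^{D,l},\qquad j=1,\dots,N,
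\]
are pairwise disjoint closed subsets of $X_s$. They form a system $\Gamma_{s,r,l}$.

Given distinct points $x_1,\dots,x_N\in f^{-1}(y)$, choose $s$ so that they all lie in $X_s$ and their mutual distances exceed $4/s$. For this $s$, choose $r$ and $D\in\mathcal D_r$ with $y\in D$. Pieces containing $x_1,\dots,x_N$ are pairwise disjoint, so $(x_1,\dots,x_N)$ is a transversal of some $\Gamma_{s,r,l}$.
\end{proof}

\begin{lem}\label{below}
If $\pi\colon P\to Y$ is perfect and $\gamma\colon P\to(0,\infty)$ is continuous, then there is a map $\beta\colon Y\to(0,\infty)$ with $\beta\circ\pi\leq\gamma$.
\end{lem}

\begin{proof}
Since $\pi$ is perfect, every point of $Y$ has an open neighborhood $O$ such that $\gamma\geq c_O$ on $\pi^{-1}(O)$ for some constant $c_O>0$. Glue these constants by a partition of unity.
\end{proof}

The following lemma completes the proof of Theorem \ref{main}.

\begin{lem}
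For every system $\Gamma$, the set $\mathcal H_\Gamma$ is open and dense in $C(X,\uin^n)$.
\end{lem}

\begin{proof}
\emph{Openness.} Let $P\subset A_1\times\dots\times A_N$ be the space of transversals. The natural map $\pi\colon P\to Y$ is perfect, being the restriction of the perfect map $f_1\times\dots\times f_N$ to the preimage of the diagonal of $Y^N$. For $g\in\mathcal H_\Gamma$, the function
\[
\gamma(x_1,\dots,x_N)=\tfrac13\max_{j,j'}\|g(x_j)-g(x_{j'})\|
\]
is positive and continuous on $P$. With $\beta$ from Lemma \ref{below}, the triangle inequality gives $\overline B(g,\beta\circ f)\subset\mathcal H_\Gamma$.

\emph{Density.} Let $g\in C(X,\uin^n)$ and let $\alpha\colon X\to(0,\infty)$ be continuous. Put $A=A_1\cup\dots\cup A_N$. Lemma \ref{below}, applied to $f|A$, gives a positive function $\varepsilon=\beta\circ f|A$ with $4\varepsilon\leq\min\{\alpha,1\}$ on $A$. Define $g'$ on $A$ by moving each coordinate of $g(x)$ to the nearest point of $[2\varepsilon(x),1-2\varepsilon(x)]$. Then $\|g'-g\|\leq2\varepsilon$.

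Apply Proposition \ref{disj} to the maps $u_j=(g'/\varepsilon)|A_j$, and define $h$ on $A$ by $h|A_j=\varepsilon v_j$. Then $\|h-g'\|\leq2\varepsilon$, so $h$ maps $A$ into $\uin^n$ and $\|h-g\|\leq4\varepsilon\leq\alpha$ on $A$. Since $\varepsilon$ is constant on every transversal, $h$ is constant on none.

Finally, extend $h$ to a map $X\to\uin^n$ by the Tietze theorem, and move its $i$th coordinate to the nearest point of $[g_i(x)-\alpha(x),g_i(x)+\alpha(x)]$, where $g_i$ is the $i$th coordinate of $g$. This keeps the values in $\uin^n$ and changes nothing on $A$. The resulting map belongs to $\overline B(g,\alpha)\cap\mathcal H_\Gamma$.
\end{proof}

\begin{rem}\label{closed}
In the definition of a $\sigma$-perfect map it is not enough to ask that each $f|X_s$ be perfect onto its image. Let $J\subset\uin$ be the set of irrational points, and let $f$ be the natural map of $X=\uin\oplus J$ onto $Y=\uin$. It embeds each of the two summands. Take $k=0$, $m=1$, $p=2$ and $q=\max\{k+m-p+2,1\}=1$. For $t\in\uin$, put $g_t(x)=(|x-t|,0)$ on the summand $\uin$ and $g_t=(0,0)$ on $J$. Then $t\mapsto g_t$ is a continuous map into $C(X,\uin^2)$, and $f\triangle g_t$ is one-to-one exactly when $t$ is rational. Hence $\mathcal H$ is not a $G_\delta$-set.
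\end{rem}

\begin{thebibliography}{99}

\bibitem{bfm}
S.~Bogatyi, V.~Fedorchuk and J.~van Mill, \emph{On mappings of compact spaces into Cartesian spaces}, Topology Appl. \textbf{107} (2000), 13--24.

\bibitem{eo}
S.~Eilenberg and E.~Otto, \emph{Quelques propri\'et\'es caract\'eristiques de la dimension}, Fund. Math. \textbf{31} (1938), 149--153.

\bibitem{en}
R.~Engelking, \emph{Theory of Dimensions, Finite and Infinite}, Heldermann Verlag, Lemgo, 1995.

\bibitem{gv}
V.~Gutev and V.~Valov, \emph{Dense families of selections and finite-dimensional spaces}, Set-Valued Anal. \textbf{11} (2003), 373--391.

\bibitem{hu}
W.~Hurewicz, \emph{\"Uber Abbildungen von endlichdimensionalen R\"aumen auf Teilmengen Cartesischer R\"aume}, Sitzungsber. Preuss. Akad. Wiss. \textbf{34} (1933), 754--768.

\bibitem{ka}
H.~Kato, \emph{Geometry of finite-dimensional maps}, RIMS K\^oky\^uroku \textbf{1419} (2005), 82--86.

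\bibitem{ko}
A.~N.~Kolmogorov, \emph{On the representation of continuous functions of many variables by superposition of continuous functions of one variable and addition}, Dokl. Akad. Nauk SSSR \textbf{114} (1957), 953--956.

\bibitem{ll}
M.~Levin and W.~Lewis, \emph{Some mapping theorems for extensional dimension}, Israel J. Math. \textbf{133} (2003), 61--76.

\bibitem{mu}
J.~Munkres, \emph{Topology}, Prentice Hall, Englewood Cliffs, 1975.

\bibitem{os}
P.~A.~Ostrand, \emph{Dimension of metric spaces and Hilbert's problem 13}, Bull. Amer. Math. Soc. \textbf{71} (1965), 619--622.

\bibitem{pa}
B.~Pasynkov, \emph{On geometry of continuous maps of finite-dimensional compact metric spaces}, Proc. Steklov Inst. Math. \textbf{212} (1996), 138--162.

\bibitem{tv1}
H.~M.~Tuncali and V.~Valov, \emph{On finite-to-one maps}, Canad. Math. Bull. \textbf{48} (2005), 614--621. Cited from arXiv:math/0209230.

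\bibitem{tv2}
H.~M.~Tuncali and V.~Valov, \emph{On regularly branched maps}, Topology Appl. \textbf{150} (2005), 213--221. Cited from arXiv:math/0301293.

\end{thebibliography}

\end{document}
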